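\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,urlcolor=blue,linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\ish}{I^\sharp}
\newcommand{\ina}{I^\natural}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bSig}{\overline{\Sigma}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Instanton \texorpdfstring{$2$}{2}-torsion and positive Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bhat--Li--Ye: if $K\subset Y$ is a null-homologous fibered knot of genus $g>0$ and $Y\not\cong\#^{2g}S^1\times S^2$, then the singular instanton homology $I^\sharp(Y,K;\mathbb{Z})$ has $2$-torsion. The main step is an elementary statement about monodromies, which reduces the theorem to the known instanton homologies of the trefoils. The proof uses no contact geometry and no new analysis of moduli spaces.
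\end{abstract}
\maketitle

\section{Introduction}

To a knot $K$ in a closed, connected, oriented $3$-manifold $Y$, Kronheimer--Mrowka \cite{KM11} associate the unreduced and reduced singular instanton homologies $\ish(Y,K)$ and $\ina(Y,K)$. For $Y=S^3$, these are the limits of spectral sequences that start from the Khovanov homologies of the mirror knot. Shumakovitch \cite{Shu} conjectured that the Khovanov homology of every nontrivial knot has $2$-torsion, and one can ask the same about $\ish$. Li--Ye \cite{LY} found such torsion for several families, including the knots of unknotting number one, and Bhat--Li--Ye settled the fibered case. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{BLY}}]\label{thm: main}
Let $K\subset Y$ be a null-homologous fibered knot of genus $g>0$. If $Y\not\cong \#^{2g}S^1\times S^2$, then $\ish(Y,K;\Z)$ has $2$-torsion.
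\end{thm}

\subsection{Sketch of the proof}

We begin with the same two facts as \cite[\S 1.1]{BLY}. The first is the identity
\begin{equation}\label{eq: mod 2}
\dim\ish(Y,K;\F_2)=2\dim\ina(Y,K;\F_2)
\end{equation}
of \cite[Lemma 7.7]{KM19}; see also \cite[Corollary 8.7]{DS} and \cite[\S 2]{Ye}. The second is a special case of the skein exact triangle of \cite{KM11},
\begin{equation}\label{eq: triangle}
\cdots\longrightarrow\ish(Y,K)\longrightarrow\ina(Y,K)\stackrel{\theta}{\longrightarrow}\ina(Y,K)\longrightarrow\ish(Y,K)\longrightarrow\cdots.
\end{equation}
Together they show that there is $2$-torsion whenever $\theta\neq0$ over $\C$.

Let $K_\phi$ be the fibered knot with monodromy $\phi$. Over $\C$, its reduced homology is isomorphic to the sutured instanton knot homology $KHI(K_\phi)$, whose top Alexander summand is spanned by a single class $t_\phi$. Recall that $\phi$ is \emph{right-veering} if it sends no arc strictly to the left of itself (see \S\ref{sec: arcs}). Theorem \ref{thm: main} follows quickly from the next result.

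\begin{thm}\label{thm: theta}
If $\phi$ is not right-veering, then $\theta(t_\phi)\neq0$.
\end{thm}

We do not compute $\theta$. It is induced by a cobordism supported near the basepoint, so it commutes with cobordism maps supported elsewhere. We deduce that the equation $\theta(t_\phi)=0$ is preserved by two operations:
\begin{itemize}
\item composing the monodromy with right-handed Dehn twists;
\item adding or deleting a connected summand whose top class comes from the unknot by cobordisms.
\end{itemize}
One of the trefoils is such a summand, while the other has $\theta(t)\neq0$. An argument on surfaces shows that these operations transform any monodromy that is not right-veering into the monodromy of the second trefoil.

\subsection{Relation to earlier work}

The proof in \cite{BLY} first expresses $\ish(Y,K;\C)$ as the cone of a sum of compositions of bypass maps \cite[Theorem 1.4]{BLY}. That step combines Bhat's exact triangle \cite{Bhat}, a description of surgery maps by contact gluing maps, the octahedral lemma, Kirby calculus, and a neck-stretching argument along $\mathbb{RP}^3$. The sum is then shown to be nonzero by a theorem of Baldwin--Sivek \cite{BS}, which rests on their contact and Legendrian invariants. The present proof replaces both steps. Apart from \eqref{eq: mod 2}, it needs only Floer's surgery triangle and the foundational results of \cite{KM10a,KM10b,KM11}. It does not recover the mapping cone formula of \cite{BLY} or the other applications of that formula.

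Several of the ideas have precedents. Baldwin--Vela-Vick \cite{BVV} showed that an arc sent to the left forces a nonzero differential between the extreme and next-to-extreme gradings of knot Floer homology, and passed to the mirror to find such an arc. Both \cite{BS} and \cite{BLY} follow this plan, and Theorem \ref{thm: theta} is modeled on it. Lemma \ref{lem: twist} is a standard argument that goes back to Ozsv\'ath--Szab\'o \cite{OS}. Lemma \ref{lem: swap} uses a variant of the swap maps of Baykur--Van Horn-Morris \cite[\S 3]{BVHM}, and Lemma \ref{lem: chain} is a variant of the interpolation between arcs used by Honda--Kazez--Mati\'c \cite[\S 5]{HKM}. We include proofs of all three lemmas.

\begin{org}
In \S\ref{sec: strategy}, we study the two operations and derive both theorems from two propositions. The first proposition concerns surfaces and is proved in \S\ref{sec: topology}. The second concerns the trefoils and is proved in \S\ref{sec: trefoils}.
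\end{org}

\section{Strategy of the proof}\label{sec: strategy}

Coefficients are in $\C$ unless stated otherwise, and we usually omit the $3$-manifold from the notation.

\subsection{Cobordism maps in singular instanton homology}

Let $L\subset Y$ be a link with a basepoint. Let $m$ be a small meridian at the basepoint, let $\omega$ be a radial arc from $L$ to $m$, and let $B$ be a standard ball that contains $m\cup\omega$ and meets $L$ in a trivial arc. By definition, $\ina(L)$ is the instanton homology of the triple $L^\natural=(Y,L\cup m,\omega)$, and $\ish(L)=\ina(L\sqcup U)$ with the basepoint on the split unknot $U$. We write $\one$ for a generator of $\ina(S^3,U)\cong\C$.

These groups are relatively $\Z/4$-graded. A cobordism of triples $(W,C,\nu)$ induces a homogeneous map, which is well defined and functorial up to sign \cite[\S 4]{KM11}. The surfaces $C$ and $\nu$ need not be orientable, and $\nu$ may have boundary on $C$ and may meet $C$ transversely. For disconnected ends one takes tensor products \cite[\S 5]{KM11}. A cobordism is \emph{supported} in a region if it is a product outside that region. Two cobordisms with disjoint supports give the same composite in either order, so their maps commute up to sign.

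If three links agree except in a ball missing $m\cup\omega$, where they form a crossing and its two smoothings, then the band cobordisms between them induce an exact triangle on $\ina$ \cite[\S 6]{KM11}. Apply this to a small kink inside $B$ whose loop carries the basepoint. One of the three links is $L\sqcup U$, and the other two are identified with $L$ by isotopies in $B$. This gives \eqref{eq: triangle}. Thus $\theta$ is induced by a cobordism supported in $B$, the same one for every $L$, and
\begin{equation}\label{eq: rank}
\dim\ish(L)=2\dim\ina(L)-2\rk\theta.
\end{equation}

\begin{defn}
A map $\ina(L)\to\ina(L')$ is \emph{outer} if it is induced by a cobordism that is a product on $B$. A class in $\ina(L)$ is \emph{geometric} if it is a linear combination of classes $F(\one)$ for outer maps $F:\ina(S^3,U)\to\ina(L)$.
\end{defn}

Outer maps commute with $\theta$ up to sign, and they send geometric classes to geometric classes.

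\subsection{The top class and Dehn twists}

A \emph{monodromy} is a mapping class $\phi$, relative to the boundary, of a compact connected oriented surface $\Sigma$ of genus $g>0$ with one boundary component. The knot $K_\phi$ is the binding of the open book $(\Sigma,\phi)$. We write $\phi\#\psi$ for the boundary connected sum, so that $K_{\phi\#\psi}=K_\phi\#K_\psi$. A mapping class is \emph{positive} if it is a possibly empty product of right-handed Dehn twists about nonseparating curves. Conjugates of positive classes are positive. We write $\phi\le\phi'$ if $\phi'\phi^{-1}$ is positive for some orientation-preserving identification of the two surfaces.

Take an annulus with a spanning arc $\omega$, and replace an interior disk missing $\omega$ by $\Sigma$. Extend $\phi$ by the identity, and let $M_\phi$ be the mapping torus, with $\omega$ lying in one fiber. This is the exterior of $K_\phi\cup m$, and we take $B$ to miss the mapping torus of $\Sigma$. Stacking annuli gives $M_\phi\cup M_\psi=M_{\phi\#\psi}$. Gluing the two ends of the annulus turns $M_\phi$ into a closed mapping torus $Z_\phi$, with fiber $\bSig$ of genus $g+1$. The boundary of $M_\phi$ becomes a torus $R_\phi$, and $\omega$ becomes a circle meeting $R_\phi$ once.

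Suppose that another triple contains a torus $R\cong R_\psi$ that misses the link and meets $\omega$ once. We can cut along $R$ and \emph{insert} $M_\psi$. Floer's excision cobordism goes from the disjoint union of that triple and $Z_\psi$ to the result, and it is supported near $R\cup R_\psi$. For example, take $R=\partial N(m)\subset B$ in $L^\natural$, with the longitude of $m$ as the circle direction of the mapping torus. The result is $(L\#K_\psi)^\natural$, and its ball $B$ lies inside the region that replaces the old ball.

We use the following results of Kronheimer--Mrowka.
\begin{enumerate}[(F1)]
\item The group $KHI(K_\phi)$ is the generalized $2$-eigenspace of $\mu(\pt)$ on $I_*(Z_\phi)_\omega$. It is relatively $\Z/4$-graded, the operator $\mu(\bSig)$ has degree $2$, and the Alexander summand $KHI(K_\phi,j)$ is the generalized $2j$-eigenspace of $\mu(\bSig)$. The top summand $KHI(K_\phi,g)$ is one-dimensional \cite[\S 7.6]{KM10a}.
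\item Let $Z$ be a closed connected $3$-manifold with a curve $\omega$ that meets some torus once. For a connected surface in $Z$ of genus $k\ge1$, the eigenvalues of its $\mu$-operator on the generalized $2$-eigenspace of $\mu(\pt)$ lie in $[2-2k,2k-2]$ \cite[Proposition 7.5]{KM10a}.
\item Inserting $M_\psi$ in $Z_\phi$ along a torus parallel to $R_\phi$ gives $Z_{\phi\#\psi}$, and the excision cobordism induces an isomorphism $KHI(K_\phi)\otimes KHI(K_\psi)\to KHI(K_{\phi\#\psi})$ \cite[Theorem 7.7]{KM10a}.
\item Write the map induced by excision along $\partial N(m)$ as
\begin{equation}\label{eq: product}
\ina(L)\otimes KHI(K_\psi)\to\ina(L\#K_\psi),\qquad x\otimes y\mapsto x\cdot y.
\end{equation}
Then $y\mapsto\one\cdot y$ is an isomorphism $KHI(K_\psi)\to\ina(K_\psi)$ \cite[Proposition 1.4 and \S 5.4]{KM11}. (There the eigenspace is replaced by a quotient by an involution. See \cite[\S 2]{Ye} for the identification of the two over $\C$.)
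\end{enumerate}
We identify $KHI(K_\phi)$ with $\ina(K_\phi)$ by (F4), and let $t_\phi$ be a generator of the top summand.

\begin{lem}\label{lem: twist}
Suppose $\phi\le\phi'$. If $\theta(t_\phi)=0$, then $\theta(t_{\phi'})=0$. If $t_\phi$ is geometric, then so is $t_{\phi'}$.
\end{lem}

\begin{proof}
It suffices to find an outer map sending $t_\phi$ to a nonzero multiple of $t_{\phi'}$ when $\phi'\phi^{-1}$ is the right-handed twist about one nonseparating curve $c\subset\Sigma$. Place $c$ in a fiber missing $\omega$ and give it the fiber framing. Then $(-1)$-surgery on $c$ turns $Z_\phi$ into $Z_{\phi'}$. Let $Z'$ be the result of $0$-surgery. Floer's exact triangle \cite[Theorem 2.1]{Sca} consists of $2$-handle maps
\[
\cdots\longrightarrow I_*(Z_\phi)_\omega\stackrel{F}{\longrightarrow} I_*(Z_{\phi'})_\omega\longrightarrow I_*(Z')_{\omega'}\longrightarrow\cdots,
\]
all supported near $c$. In this triangle one of the three manifolds has the core of its filling torus added to $\omega$; by cyclic symmetry we may take it to be $Z'$.

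The maps commute with $\mu(\pt)$ and with $\mu(\bSig)$, for a fiber $\bSig$ missing $c$. In $Z'$ the fiber compresses along $c$ to a connected surface of genus $g$, so by (F2) the pair $(\mu(\pt),\mu(\bSig))$ does not have the eigenvalue $(2,2g)$ there. Hence $F$ restricts to an isomorphism of the top summands. The $2$-handle is attached away from $B$ and from the excision tori, so (F4) identifies $F$ with an outer map.
\end{proof}

\subsection{Connected sums}

\begin{lem}\label{lem: product}
For $L=K_\phi$, the map \eqref{eq: product} is an isomorphism, and $t_\phi\cdot t_\psi$ is a nonzero multiple of $t_{\phi\#\psi}$.
\end{lem}

\begin{proof}
Push the torus $\partial N(m)$ into the interior of $M_\phi$, where it can also be viewed as a torus $R\subset Z_\phi$ parallel to $R_\phi$. In $U^\natural\sqcup Z_\phi\sqcup Z_\psi$, the excision that inserts $M_\phi$ in $U^\natural$ and the excision that inserts $M_\psi$ along $R$ have disjoint supports. Performing them in both orders shows that, under (F4), the map \eqref{eq: product} agrees up to sign with the isomorphism (F3). In the cobordism of (F3), the sum of the two incoming fibers is homologous to the outgoing fiber. So the eigenvalues of $\mu(\bSig)$ add, as do the genera of the knots.
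\end{proof}

\begin{lem}\label{lem: sum}
Suppose $t_\phi$ is geometric, and let $\psi$ be any monodromy.
\begin{enumerate}[(1)]
\item If $t_\psi$ is geometric, then so is $t_{\phi\#\psi}$.
\item We have $\theta(t_{\phi\#\psi})=0$ if and only if $\theta(t_\psi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t_\phi=\sum_j a_jF_j(\one)$, where the $F_j$ are outer and the classes $F_j(\one)$ are linearly independent. The cobordism of $F_j$ contains $[0,1]\times B$. Inserting $[0,1]\times M_\psi$ along $[0,1]\times\partial N(m)$ gives an outer map
\[
G_j:\ina(K_\psi)\to\ina(K_{\phi\#\psi}).
\]
The excision defining \eqref{eq: product} takes place in $B$, so it commutes with $F_j$. This means that $G_j(y)=\pm F_j(\one)\cdot y$. Hence $t_\phi\cdot t_\psi=\sum_j\pm a_jG_j(t_\psi)$, and (1) follows from Lemma \ref{lem: product}. Since each $G_j$ commutes with $\theta$ up to sign, we also have
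\[
\theta(t_\phi\cdot t_\psi)=\sum_j\pm a_jG_j(\theta(t_\psi))=\Big(\sum_j\pm a_jF_j(\one)\Big)\cdot\theta(t_\psi).
\]
The first factor on the right is nonzero for every choice of signs, so (2) also follows from Lemma \ref{lem: product}.
\end{proof}

\subsection{Proofs of the main results}

The following propositions are proved in \S\ref{sec: topology} and \S\ref{sec: trefoils}, respectively.

\begin{prop}\label{prop: topology}
Let $h_+$ and $h_-$ be any two monodromies of genus one. If $\phi$ is not right-veering, then there are integers $n,k\ge1$ and a monodromy $\psi$ such that
\[
h_+^{\#n}\#\phi\le\psi\#h_-\qquad\text{and}\qquad h_+^{\#k}\le\psi.
\]
\end{prop}

\begin{prop}\label{prop: trefoils}
The monodromies of the two trefoils can be labeled $h_+$ and $h_-$ so that $t_{h_+}$ is geometric and $\theta(t_{h_-})\neq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: theta}]
Take $h_\pm$ from Proposition \ref{prop: trefoils}, and then $n,k,\psi$ from Proposition \ref{prop: topology}. The top classes of $h_+^{\#n}$ and $h_+^{\#k}$ are geometric by Lemma \ref{lem: sum}(1), so $t_\psi$ is geometric by Lemma \ref{lem: twist}. Applying Lemma \ref{lem: sum}(2), Lemma \ref{lem: twist}, and Lemma \ref{lem: sum}(2) in turn, we get
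\[
\theta(t_\phi)=0\ \Longrightarrow\ \theta(t_{h_+^{\#n}\#\phi})=0\ \Longrightarrow\ \theta(t_{\psi\#h_-})=0\ \Longrightarrow\ \theta(t_{h_-})=0.
\]
The last equation is false, and hence so is the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\phi$ be the monodromy of $K$. It is not the identity, because $Y\not\cong\#^{2g}S^1\times S^2$. So it moves the isotopy class of some arc, relative to the endpoints, and one of $\phi$ and $\phi^{-1}$ is not right-veering. The knot $(-Y,K)$ has monodromy $\phi^{-1}$, and its instanton homologies are dual to those of $(Y,K)$. In either case, Theorem \ref{thm: theta} and \eqref{eq: rank} give the first inequality in
\[
\dim\ish(Y,K;\C)<2\dim\ina(Y,K;\C)\le2\dim\ina(Y,K;\F_2)=\dim\ish(Y,K;\F_2),
\]
where the equality is \eqref{eq: mod 2}. By the universal coefficient theorem, $\ish(Y,K;\Z)$ has $2$-torsion.
\end{proof}

\section{Topology of monodromies}\label{sec: topology}

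In this section we prove Proposition \ref{prop: topology}. Let $S$ be a compact connected oriented surface with one boundary component, and fix a point $*\in\partial S$. Homeomorphisms and isotopies of $S$ fix $\partial S$ pointwise. An \emph{arc} is a properly embedded arc from $*$ to another point of $\partial S$; it may be boundary-parallel. A \emph{tethered torus} is the union of a one-holed torus $T$ in the interior of $S$ and an embedded path from $*$ to $\partial T$ whose interior misses $T\cup\partial S$. If each of $P,P'$ is an arc or a tethered torus, we write
\[
P\to P'
\]
when $P\cap P'=\{*\}$ and $P'$ leaves $*$ to the right of $P$.

\subsection{Swapping tori}

\begin{lem}\label{lem: swap}
If $E\to E'$ are tethered tori, then every orientation-preserving homeomorphism $f:E\to E'$ extends to a positive homeomorphism of $S$.
\end{lem}

\begin{proof}
We first find one positive homeomorphism $p$ with $p(E)=E'$. Take a disk with $*$ at the bottom and six marked points in a horizontal row. Enclose the left three in a subdisk $D$ and the right three in a subdisk $D'$, and join each subdisk to $*$ by a straight tether. Exchange $D$ and $D'$ by moving them counterclockwise around each other, without rotating either. This braid is a product of nine right-handed half twists, and it carries $D$ with its tether to $D'$ with its tether.

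The double cover branched over the six points has genus two and two boundary components. Choose a lift of $*$, and cap off the other boundary component to obtain a surface $G$. The preimages of $D$ and $D'$, with the lifted tethers, are tethered tori $E_G\to E'_G$ in $G$. Each half twist lifts to a right-handed Dehn twist about a nonseparating curve. So the braid lifts to a positive homeomorphism of $G$ that carries $E_G$ to $E'_G$. As $G$ has genus two and one boundary component, it is a regular neighborhood of $E_G\cup E'_G$. Hence there is an orientation-preserving embedding $G\to S$ taking $E_G$ to $E$ and $E'_G$ to $E'$. Extension by the identity gives $p$.

Now extend the self-homeomorphism $f\circ p^{-1}$ of $E'$ to a homeomorphism $q$ of $S$ that is supported near $E'$ and fixes $E$ pointwise. Then $qpq^{-1}$ is positive and restricts to $f$ on $E$.
\end{proof}

\subsection{Interpolating between arcs}\label{sec: arcs}

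Let $a$ and $b$ be non-isotopic arcs, isotoped to meet transversely and minimally. Then they cobound no bigon, even one with corners at endpoints, and a lift of $a$ meets a lift of $b$ at most once in the universal cover. We write $a<b$ if $b$ then leaves $*$ to the right of $a$. Equivalently, for lifts $\tilde a,\tilde b$ with a common initial point, $\tilde b$ ends strictly to the right of $\tilde a$; see \cite[\S 2]{HKM}. A monodromy $\phi$ fails to be right-veering exactly when $\phi(a)<a$ for some choice of $*$ and $a$.

\begin{lem}\label{lem: chain}
If $a<b$, then there is a sequence $a=P_0,P_1,\dots,P_r=b$ of arcs and tethered tori, with $r\ge1$, such that each consecutive pair can be isotoped to satisfy $P_i\to P_{i+1}$.
\end{lem}

\begin{proof}
Put $a$ and $b$ in minimal position. We use induction on the number $N$ of their common points other than $*$, counting a common terminal point. If $N=0$, then $a\to b$.

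Suppose $N=1$, and call the common point $x$. Cut $S$ along $a\cup b$, and let $X$ be the piece containing the corner between $a$ and $b$ at $*$. If $X$ contains an interval of $\partial S$, take an arc $P$ in $X$ from that corner to the interior of the interval. Otherwise $\partial X$ is a single circle, formed by the right side of $a$ and the left side of $b$ between $*$ and $x$, because every other side of an edge of $a\cup b$ adjoins an interval of $\partial S$. Since $X$ is not a bigon, it has positive genus, so it contains a torus tethered to that corner, which we call $P$. In both cases $a\to P\to b$.

Suppose $N\ge2$. Let $x$ be the first point of $b$ after $*$ that lies on $a$; it is an interior point. Define an arc $c$ as follows. It runs along the left side of $b$ from $*$ until just before $x$, turns left, and then runs parallel to $a$.
\begin{itemize}
\item If it is following $a$ forwards, it ends next to the terminal point of $a$.
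\item If it is following $a$ backwards, then it is on the right side of $a$. Just before returning to $*$, it crosses $a$ and ends on $\partial S$ slightly to the left of $*$.
\end{itemize}
By the choice of $x$, the arc $c$ is embedded. Apart from $*$, it meets $a$ at most once and $b$ at most $N-1$ times.

Take lifts $\tilde a,\tilde b,\tilde c$ with a common initial point, and let $\tilde a'$ be the lift of $a$ that crosses $\tilde b$ at the point over $x$. It is disjoint from $\tilde a$ and meets $\tilde b$ only once. So its endpoint to the left of $\tilde b$ lies strictly between $\tilde a$ and $\tilde b$. Since $\tilde c$ ends next to that endpoint, we have $a<c<b$. Apply the inductive hypothesis to both pairs and concatenate the sequences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: topology}]
Choose an arc $a\subset\Sigma$ with $\phi(a)<a$, and let $\phi(a)=P_0,\dots,P_r=a$ be given by Lemma \ref{lem: chain}. Let $y_1,\dots,y_n$ be the distinct terminal points of the arcs in this sequence. Form a surface $S$ by taking the boundary connected sum of $\Sigma$ with a one-holed torus at each $y_j$. Inside the $j$-th summand, choose a slightly smaller one-holed torus $T_j$ and a segment from $y_j$ to $\partial T_j$. Let $\Phi$ act by $\phi$ on $\Sigma$, by $h_+$ on each $T_j$, and by the identity elsewhere. Then $\Phi=h_+^{\#n}\#\phi$.

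If $P_i$ is an arc ending at $y_j$, add the segment and $T_j$ to it to obtain a tethered torus $E_i\subset S$. Otherwise put $E_i=P_i$. Consecutive arcs have different terminal points, so $E_i\to E_{i+1}$ after isotopy. Moreover $\Phi(E_r)=E_0$. Applying Lemma \ref{lem: swap} $r$ times gives a positive $p$ with $p(E_0)=E_r$. In the last application we choose $f$ so that $p\Phi$ acts on $E_r$ by the identity on the tether and by $h_-$ on the torus. Then $p\Phi$ is isotopic to $\psi_0\#h_-$, where $\psi_0$ is a monodromy on the complement of a neighborhood of $E_r$. That surface has genus $k=g+n-1\ge1$.

Its mapping class group is generated by Dehn twists about nonseparating curves \cite[Chapter 4]{FM}. Moving the left-handed twists to the left by conjugation, we can write $\psi_0\circ(h_+^{\#k})^{-1}=q^{-1}q'$ with $q$ and $q'$ positive. Put $\psi=q\psi_0=q'h_+^{\#k}$. Then $h_+^{\#k}\le\psi$ and $\Phi\le\psi_0\#h_-\le\psi\#h_-$.
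\end{proof}

\section{The trefoils}\label{sec: trefoils}

In this section we prove Proposition \ref{prop: trefoils}. Let $U$, $H$, and $T$ be the unknot, the Hopf link, and either trefoil in $S^3$. By \cite[Corollary 1.6 and Theorem 8.2]{KM11}, their groups $\ina$ have dimensions $1$, $2$, and $3$, while $\dim\ish(U)=2$ and $\dim\ish(T)\le\dim Kh(T;\C)=4$. So \eqref{eq: rank} gives
\begin{equation}\label{eq: small}
\theta=0\ \text{ on }\ina(U),\qquad\theta\neq0\ \text{ on }\ina(T).
\end{equation}

The graded Euler characteristic of $KHI(T)$ is the Alexander polynomial, up to sign \cite[Theorem 1.1]{KM10b}. Hence the two $\Z/2$-graded parts of $\ina(T)$ are
\[
V=KHI(T,1)\oplus KHI(T,-1)\cong\C^2\qquad\text{and}\qquad V'=KHI(T,0)\cong\C.
\]
The top class $t$ satisfies $\mu(\bSig)t=2t$, and $\mu(\bSig)$ has degree $2$. So $t$ is not homogeneous for the $\Z/4$-grading, and its two homogeneous components form a basis of $V$. In particular, $\ina(T)$ has dimension at most one in each degree.

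Consider the skein triangles at a crossing of the standard diagrams of $H$ and $T$. Their maps are outer, and the dimensions above force them to be short exact sequences. For $H$ we get an injection $\ina(U)\to\ina(H)$. Mirroring a crossing exchanges the roles of its two smoothings, so we can label the trefoils $T_\pm=K_{h_\pm}$ in such a way that
\begin{gather}
0\to\ina(H)\to\ina(T_+)\to\ina(U)\to0,\label{eq: plus}\\
0\to\ina(U)\to\ina(T_-)\to\ina(H)\to0\label{eq: minus}
\end{gather}
are exact.

\begin{lem}\label{lem: hopf}
The group $\ina(H)$ lies in a single $\Z/2$-grading, and all of its elements are geometric.
\end{lem}

\begin{proof}
Let $H'$ be the component of $H$ without the basepoint. The triple $H^\natural$ has exactly two flat connections $\rho_\pm$, both nondegenerate. Indeed, after conjugation the meridians of the based component and of $m$ go to the quaternions $\mathbf i$ and $\mathbf j$, and the meridian of $H'$ commutes with the former and so goes to $\pm\mathbf i$. Thus $\rho_\pm$ form a homogeneous basis of $\ina(H)$. Their degrees are different by \eqref{eq: plus}.

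In the product cobordism of $H^\natural$, add to $\nu$ a spanning disk of $H'$ that lies in the middle level and misses $B$. The resulting outer map $\epsilon$ is the flip symmetry along $H'$ (cf.\ \cite[\S 2.3]{DS}): it tensors a connection with the flat real line bundle having holonomy $-1$ around $H'$. So $\epsilon$ exchanges $\rho_+$ and $\rho_-$ up to sign. Since $\epsilon$ is homogeneous, the difference $d$ of their degrees satisfies $d=-d$ in $\Z/4$, and hence $d=2$.

The image of $\one$ under the injection $\ina(U)\to\ina(H)$ is homogeneous, so it is a nonzero multiple of one of $\rho_\pm$. That generator is geometric, and applying $\epsilon$ shows that the other is too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: trefoils}]
By Lemma \ref{lem: hopf}, the image of $\ina(H)$ in \eqref{eq: plus} is a plane of geometric classes lying in one $\Z/2$-grading. It must be $V$, so $t_{h_+}$ is geometric.

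In \eqref{eq: minus}, the quotient $\ina(H)$ is a plane lying in one $\Z/2$-grading, so the image of $\ina(U)$ is $V'$. Since outer maps commute with $\theta$ up to sign, \eqref{eq: small} gives $\theta(V')=0$. If $\theta(t_{h_-})$ were zero, then the homogeneous map $\theta$ would kill both homogeneous components of $t_{h_-}$, and hence $V$. It would then vanish on all of $\ina(T_-)$, contradicting \eqref{eq: small}.
\end{proof}

\end{document}
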